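# Exact decay rates for viscous conservation laws with infinite mass, in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the $L^\infty$ decay of solutions of $\partial_tu+\operatorname{div}F(u)=\Delta u$ on $\mathbb R^d$ from anisotropic Gaussian averages of the initial datum. The flux may be any real-analytic or power-type function. For nonnegative data we give a necessary and sufficient condition for a prescribed decay rate, in every dimension. Under a condition on the flux that is automatic for $d=1$, one formula gives the rate of every bounded nonnegative solution. For unidirectional fluxes we also characterize power rates for data of arbitrary sign.

## 1. Introduction and results

We study
$$\partial_tu+\operatorname{div}F(u)=\Delta u,\qquad u(0)=u_0\in L^\infty(\mathbb R^d),\tag{1}$$
and write $U(t)=\|u(t)\|_\infty$. The symbol $\asymp$ means that the ratio is bounded above and below by positive constants. For functions of time, $O$, $o$ and $\asymp$ refer to $t\to\infty$.

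### Previous results

Ghoul, Masmoudi and Pacherie [GMP2, Theorem 1.1], following [GMP1], considered the one-dimensional Burgers equation with $u_0\asymp(1+|x|)^{-\alpha}$, $0<\alpha<1$. Using the Hopf–Cole formula, they proved $U(t)\asymp t^{-\alpha/(1+\alpha)}$, which is faster than the heat rate $t^{-\alpha/2}$. Their open problems include data trapped between two different powers, other equations, and dimensions $d\ge2$.

The strongest extension we know is due to De Nitti, Ignat and Quirós [DIQ]. They treat $d=1$, $F=|u|^{q-1}u$, and data with $|x|^\alpha u_0\to k_\pm$ at $\pm\infty$, $0<\alpha\le1$. They obtain the exponent $\max\{\frac\alpha2,\frac{\alpha}{1+(q-1)\alpha}\}$, logarithmic corrections for $\alpha=1$, and the asymptotic profiles. They also prove upper bounds for data in weak Lebesgue spaces.

For $d\ge2$, integrable data are treated in [EZ, EVZ], and self-similar solutions for data of the critical homogeneity are constructed in [ZPKC]. Without viscosity, Silvestre [S] and Serre and Silvestre [SS] prove upper bounds in terms of Lebesgue norms of the datum.

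### The flux

Put $a=F'$. Throughout we assume the following.

**(F)** $F\in C^1(\mathbb R)\cap C^2(\mathbb R\setminus\{0\})$ and $F(0)=0$. There are $1\le r\le d$ and $0<p_1<\dots<p_r$ such that $F_j\equiv0$ for $j>r$ and, for every $k_0>0$:

* **(F1)** $|a_j(v)|+|va_j'(v)|\le C|v|^{p_j}$ for $0<|v|\le k_0$ and $j\le r$.
* **(F2)** For each $\eta\in(0,1)$ there are $C,\theta>0$ such that, for all $0<k\le k_0$, all $\delta>0$ and all unit vectors $(\tau,\xi)\in\mathbb R^{1+r}$,
$$\Big|\Big\{\eta\le|v|\le1:\ \Big|\tau+\sum_{j\le r}\xi_jk^{-p_j}a_j(kv)\Big|\le\delta\Big\}\Big|\le C\delta^\theta .$$

By Lemma 6, **every non-affine real-analytic flux** satisfies (F) after a rotation and a Galilean change of variables. So do the *power fluxes*, in which each $F_j$, $j\le r$, is a nonzero multiple of $|u|^{p_j}u$ or $|u|^{p_j+1}$.

For $k\ge0$ and $t>0$ set
$$\ell_j(k,t)=(t+t^2k^{2p_j})^{1/2}\quad(j\le r),\qquad \ell_j(k,t)=t^{1/2}\quad(j>r),$$
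$$\Gamma_\ell=\exp\Big(\sum_j\ell_j^2\partial_j^2\Big),\qquad M(k,t)=\|\Gamma_{\ell(k,t)}u_0\|_\infty .$$
Thus $M$ is the supremum of an explicit Gaussian average of the datum. For $\gamma>0$ put
$$\beta_j(\gamma)=\max\{\tfrac12,\,1-p_j\gamma\},\qquad\text{with } p_j=\infty\text{ for }j>r.$$

### New results

Since $M$ is continuous and nonincreasing in $k$, there is a unique $H(t)$ with
$$H(t)=M(H(t),t).$$

**Theorem 1 (a formula for every nonnegative datum).** *Assume*
$$\frac{d-1}2\,p_r+\sum_{i<r}\Big(\frac{p_r}2-p_i\Big)_+<1,\tag{S}$$
*which always holds if $d=1$. Then for every $0\le u_0\in L^\infty$,*
$$C^{-1}H(t)\le U(t)\le CH(t)\qquad\text{for all }t>0 .$$
*The constant depends only on $d$, $F$ and an upper bound for $\|u_0\|_\infty$. For power fluxes it depends only on $d$ and $F$.*

*For $F=|u|^{q-1}u\,e_1$, condition (S) reads $q(d-1)<d+1$. If $q(d-1)>d+1$, no constant $C$ works for all data $0\le u_0\le1$.*

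For the Burgers equation on the line, the rate is therefore always the solution of $H=\|e^{(t+t^2H^2)\partial_x^2}u_0\|_\infty$, however irregular the tails of $u_0\ge0$ are.

The next theorem does not need (S). Call a nonincreasing function $h:[0,\infty)\to(0,\infty)$ a *gauge* if, for some $D\ge2$, it satisfies $h(t/2)\le Dh(t)$ and, for each $j\le r$, one of the following holds for all $t>0$:
$$\text{(a)}\ \int_0^th^{p_j}\le Dt\,h(t)^{p_j},\qquad\qquad\text{(b)}\ h(t)^{p_j}\le Dt^{-1/2}.$$
Every function $t^{-\gamma}(\log t)^\mu$ that tends to zero agrees with a gauge for large $t$: use (a) if $p_j\gamma<1$ and (b) otherwise.

**Theorem 2 (characterization in every dimension).** *Let $0\le u_0\in L^\infty$, let $h$ be a gauge, and put $m(t)=M(h(t),t)$. Then*
$$U=O(h)\iff m=O(h),\qquad U=o(h)\iff m=o(h),\qquad U\asymp h\iff m\asymp h .$$

**Corollary 3 (explicit rates).** *Given $\alpha_j\ge0$, not all zero, let $\gamma>0$ be the unique solution of $\gamma=\sum_{j=1}^d\alpha_j\beta_j(\gamma)$.*

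1. *Let $u_0\asymp(1+|x|)^{-\alpha}$ with $\alpha>0$, and take $\alpha_j=\min\{1,(\alpha-j+1)_+\}$. Then $U\asymp t^{-\gamma}(\log t)^\mu$. If $\alpha=d$, or if $\alpha\in\{1,\dots,d-1\}$ and $p_\alpha\gamma<\frac12$, then*
$$\mu=\Big(1+\sum_{j\le\alpha,\ p_j\gamma\le1/2}p_j\Big)^{-1}.$$
*In all other cases $\mu=0$.*
2. *If $u_0\asymp\prod_j(1+|x_j|)^{-\alpha_j}$ with $0\le\alpha_j<1$, then $U\asymp t^{-\gamma}$.*

In part 1, put $\bar\alpha=\min\{\alpha,d\}$. Then $\gamma$ exceeds the heat exponent $\bar\alpha/2$ exactly when $p_1\bar\alpha<1$. In that regime, for $F=|u|^{q-1}u\,e_1$,
$$U(t)\asymp\begin{cases}t^{-\alpha/(1+(q-1)\alpha)},&\alpha<1,\\ t^{-(1+\alpha)/(2q)}(\log t)^{1/q},&\alpha\in\{1,d\},\\ t^{-(1+\bar\alpha)/(2q)},&\text{otherwise.}\end{cases}$$
The rate in [GMP2, Theorem 1.1] is the case $d=p_1=1$, $\alpha<1$.

**Theorem 4 (data of arbitrary sign).** *Let $r=1$ and $0<\gamma<\beta:=\beta_1(\gamma)$. For $u_0\in L^\infty$ put*
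$$m(t)=\|\exp(t^{2\beta}\partial_1^2+t\Delta')u_0\|_\infty,\qquad \Delta'=\Delta-\partial_1^2 .$$
*Then $U=O(t^{-\gamma})\iff m=O(t^{-\gamma})$, and $U\asymp t^{-\gamma}\iff m\asymp t^{-\gamma}$.*

*In particular, for $d=1$, $0<\alpha<1$ and every bounded $u_0$,*
$$\|e^{t\partial_x^2}u_0\|_\infty\asymp t^{-\alpha/2}\quad\iff\quad U(t)\asymp t^{-\max\{\frac\alpha2,\frac{\alpha}{1+\alpha p_1}\}} .$$

This identifies exactly the bounded data that have the decay rate of [GMP2, Theorem 1.1]. They need not have a sign or tend to zero at infinity. An example is $\sum_{n\ge0}2^{-\alpha n}\cos(2^{-n}x)$.

The decay estimates also yield profiles. For fixed $\gamma>0$ write $\beta_j=\beta_j(\gamma)$ and $\lambda^\beta x=(\lambda^{\beta_j}x_j)_j$.

**Theorem 5 (profiles).** *Suppose $a_j(v)/|v|^{p_j}\to c_j^\pm$ as $v\to0^\pm$, for $j\le r$. Let $u_0\in L^\infty$ have any sign, and put $u_0^\lambda(x)=\lambda^\gamma u_0(\lambda^\beta x)$. Assume*
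$$\sup_{\lambda\ge1,\;x}\int_{x+[0,1]^d}|u_0^\lambda|<\infty,\qquad u_0^\lambda\to z_0\ \text{ in }L^1_{\rm loc}\ \text{ as }\lambda\to\infty .$$
*Then $t^\gamma u(t,t^\beta\,\cdot)$ converges in $L^s_{\rm loc}$, for all $s<\infty$, to a bounded profile that depends only on $z_0$, $\gamma$, the $p_j$ and the $c_j^\pm$.*

For example, let $u_0=|x|^{-\alpha}(\kappa(x/|x|)+o(1))$ at infinity, with $\kappa$ continuous and $0<\alpha<\min\{1,1/p_1\}$. The theorem applies with $\gamma=\alpha/(1+\alpha p_1)$ and $z_0=\kappa(\pm e_1)|x_1|^{-\alpha}$ for $\pm x_1>0$.

**Scope.** We do not decide the endpoint $q(d-1)=d+1$ in Theorem 1, and we do not characterize rates for sign-changing data when $r\ge2$. In the setting of [DIQ], their profile convergence holds in stronger norms than ours.

**Method.** The combination of velocity averaging, De Giorgi iteration and anisotropic scaling comes from Silvestre's inviscid work [S]. We prove a version that is uniform over all mixtures of convection and diffusion and needs only weak smallness (Proposition 8). We then pass from the datum to time $t$ by an induction on dyadic times that loses nothing in the rate.

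## 2. Preliminaries

We use the standard theory of (1). There is a unique bounded mild solution, and it takes its datum in $L^1_{\rm loc}$. It is classical for $t>0$, because $a$ is locally Hölder. The comparison principle holds, so $U$ is nonincreasing. Hypothesis (F) is invariant under $F(v)\mapsto-F(-v)$, so results for $u_0\ge0$ also apply to $u_0\le0$.

**Lemma 6.** *Power fluxes satisfy (F). So does every non-affine real-analytic $F:\mathbb R\to\mathbb R^d$, after a rotation and subtraction of its affine part at $0$.*

*Proof.* Let $F$ be analytic with $F(0)=a(0)=0$. Apply Gram–Schmidt to $a'(0),a''(0),\dots$, discarding dependent vectors, and complete the result to an orthonormal basis. In this basis $a_j\equiv0$ for $j>r$. For $j\le r$ we have $a_j(v)=v^{p_j}g_j(v)$, with $g_j$ analytic, $g_j(0)\ne0$ and $1\le p_1<\dots<p_r$. This gives (F1).

The function in (F2) is $G(v)=\tau+\sum\xi_jv^{p_j}g_j(kv)$, which makes sense for $k\in[0,k_0]$. It is not identically zero, since its terms vanish to different orders at $0$. Hence at each point $(k,\tau,\xi,v)$ of the compact parameter set, some derivative $G^{(n)}(v)$, $n\ge0$, is nonzero. That derivative stays bounded away from zero nearby.

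Take a finite cover by such neighbourhoods. If $n=0$, the sublevel set is locally empty for small $\delta$. If $|G^{(n)}|\ge c$ on an interval with $n\ge1$, then $\{|G|\le\delta\}$ has measure at most $C_n(\delta/c)^{1/n}$ there; see [S, §2.3]. This proves (F2).

For power fluxes (F1) is clear and $G$ does not depend on $k$. On each open half-line $G$ is analytic and not identically zero, so the same argument applies. ∎

Let $g\ge0$ be bounded. If $\ell_j\le\ell_j'$ for all $j$, then
$$\|\Gamma_{\ell'}g\|_\infty\le\|\Gamma_\ell g\|_\infty\le\prod_j\frac{\ell_j'}{\ell_j}\ \|\Gamma_{\ell'}g\|_\infty .\tag{2}$$
The first inequality follows from the semigroup property, and the second from a pointwise comparison of the kernels.

Put $\omega_\ell(x)=\prod_j\ell_j^{-1}\exp\big(-\sqrt{1+x_j^2/\ell_j^2}\big)$. The following three quantities are comparable, with constants depending only on $d$:
$$\|\Gamma_\ell g\|_\infty,\qquad\|\omega_\ell*g\|_\infty,\qquad\sup_x\Big(\text{mean of }g\text{ on }x+\prod_j[-\ell_j,\ell_j]\Big).\tag{3}$$
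Indeed, each kernel is bounded below by a multiple of the normalized indicator of the box, and above by a summable combination of its translates.

**Lemma 7.** *Let $0\le u_0\le k_0$, $\ell=\ell(k,t)$ and $s\le2t$. Suppose $\int_0^sU^{p_j}\le D\ell_j$ for all $j\le r$. Then*
$$C^{-1}M(k,t)\le\|\Gamma_\ell u(s)\|_\infty\le CM(k,t),\qquad C=C(d,F,k_0,D).$$

*Proof.* We have $|\partial_j\omega_\ell|\le\omega_\ell/\ell_j$ and $|\partial_j^2\omega_\ell|\le\omega_\ell/\ell_j^2\le\omega_\ell/t$. By (1), (F1) and $u\ge0$,
$$|\partial_s(\omega_\ell*u)|\le\Big(\frac dt+C\sum_{j\le r}\frac{U(s)^{p_j}}{\ell_j}\Big)\,\omega_\ell*u .$$
Apply Gronwall's inequality in both directions, and then (3). ∎

## 3. Weak smallness implies pointwise smallness

Let $B_\rho$ be the ball of radius $\rho$ about $0$ in $\mathbb R^{1+d}$, with points $z=(s,y)$. Given $t,k>0$ and $x_0\in\mathbb R^d$, put $\ell=\ell(k,t)$ and
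$$\tilde u(s,y)=k^{-1}u\big(t+ts,\ x_0+(\ell_jy_j)_j\big),$$
$$[\tilde u]=\sup\Big\{\Big|\int\tilde u\,\psi\,dz\Big|:\ \psi\in C^1_c(B_{1/2}),\ \|\psi\|_{C^1}\le1\Big\}.$$

**Proposition 8.** *For $k_0>0$ and $\delta\in(0,1)$ there is $\varepsilon=\varepsilon(d,F,k_0,\delta)>0$ with the following property. If $u$ is a solution of any sign, $U(t/2)\le k\le k_0$ and $[\tilde u]\le\varepsilon$, then $|u(t,x_0)|\le\delta k$.*

*Proof.* Write $u$ for $\tilde u$. On $B_{1/2}$ we have $|u|\le1$ and
$$\partial_su+\tilde a(u)\cdot\nabla u=\operatorname{div}(A\nabla u),\qquad A=\operatorname{diag}(t/\ell_j^2)=\operatorname{diag}(1-b_j^2).$$
Here $b_j=tk^{p_j}/\ell_j$ and $\tilde a_j(v)=b_jk^{-p_j}a_j(kv)$ for $j\le r$, and both vanish for $j>r$.

Fix a smooth radial function $\pi:\mathbb R^{1+d}\to[0,1]$, equal to $1$ for $|\zeta|\le1$ and to $0$ for $|\zeta|\ge2$. For dyadic $N\ge1$ let $P_N$ be the Fourier multiplier $\pi(\zeta/N)$ in $z$. Let $C_0$ be the $L^1$ norm of its kernel, and set
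$$\eta=\frac{\delta}{16(C_0+1)},\qquad I=\{\eta\le|v|\le1\}.$$
Constants below depend only on $d,F,k_0,\delta$. By (F1), $|\tilde a|\le C$ on $[-1,1]$ and $|\tilde a'|\le C$ on $I$.

**Step 1: kinetic formulation** (as in [LPT, CP]). Put $e=A\nabla u\cdot\nabla u$. If $S$ is smooth and $Q'=S'\tilde a$, the chain rule gives
$$\partial_sS(u)+\operatorname{div}Q(u)-\operatorname{div}(A\nabla S(u))=-S''(u)\,e.\tag{4}$$
Approximate $S(v)=\frac12(v-v_*)_+^2$, where $|v_*|\le1$, normalize $Q(v_*)=0$, and test with a cutoff. For $\rho<\rho'\le\frac12$ this yields
$$\int_{B_\rho\cap\{u>v_*\}}e\ \le\ C(\rho'-\rho)^{-2}\,|B_{\rho'}\cap\{u>v_*\}| .\tag{5}$$
Since $e=0$ where $u=-1$, we get in particular $\int_{B_{1/3}}e\le C$.

Let $\chi(z,v)=\mathbf 1_{0<v<u}-\mathbf 1_{u<v<0}$ and $\mathcal L=\partial_s+\tilde a(v)\cdot\nabla-\operatorname{div}A\nabla$. Identity (4) says that $\mathcal L\chi=\partial_v(e\,\delta_{v=u})$.

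Take $\varphi\in C_c^\infty(B_{1/2})$ and $\phi\in C^\infty(\mathbb R)$, both with values in $[0,1]$, with $\phi=0$ on $[-\eta,\eta]$. Put $f=\varphi(z)\phi(v)\chi$. Since $\nabla\chi=\delta_{v=u}\nabla u$,
$$\mathcal Lf=\mu_0+\partial_v\mu_1,\tag{6}$$
where
$$\mu_1=\varphi\phi\,e\,\delta_{v=u},\qquad\mu_0=\phi\chi\,\mathcal L\varphi-\big(\varphi\phi'e+2\phi\,A\nabla\varphi\cdot\nabla u\big)\delta_{v=u}.$$
These are finite measures compactly supported in $\mathbb R^{1+d}\times I$. We will use the bound $2|A\nabla\varphi\cdot\nabla u|\le|\nabla\varphi|^2+e$. Set
$$w=\int f\,dv=\varphi\int_0^u\phi,\qquad\mathcal E=\|f\|_1+\|\mu_0\|+\|\mu_1\|,$$
with total variation norms for the measures.

**Step 2: averaging.** We claim that there is $\sigma>0$ such that, for dyadic $N\ge1$ and $0<\kappa\le1$,
$$|\{|w-P_Nw|>\kappa\}|\le C\kappa^{-2}N^{-\sigma}\mathcal E .\tag{7}$$
The proof is the usual $L^2+L^1$ splitting of velocity averaging; compare [LPT, TT].

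The symbol of $\mathcal L$ is $L(\zeta,v)=i(\tau+\tilde a(v)\cdot\xi)+A\xi\cdot\xi$, where $\zeta=(\tau,\xi)$. With $\zeta'=(\tau,b_1\xi_1,\dots,b_r\xi_r)$ we have the identity
$$|\zeta|^2=|\zeta'|^2+A\xi\cdot\xi .$$
Let $n\ge2$ be dyadic and $n/2\le|\zeta|\le2n$. Then either $A\xi\cdot\xi\ge n^2/8$ or $|\zeta'|\ge n/3$. In both cases
$$|\{v\in I:|L|\le n^{7/8}\}|\le Cn^{-\theta/8}.$$
In the first case the set is empty for $n\ge8$, and in the second case (F2) applies to $\zeta'/|\zeta'|$.

Put $\lambda=n^{3/4}$. Since $\operatorname{Re}L\ge0$, we have $|\lambda+L|\ge\max\{\lambda,|L|\}$. Therefore
$$\int_I\frac{\lambda^2\,dv}{|\lambda+L|^2}\le Cn^{-\sigma},\qquad\sigma=\min\{\theta/8,1/4\}.\tag{8}$$
Test (6) against $e^{-iz\cdot\zeta}/(\lambda+L)$, which is smooth in $z$ and $C^1$ in $v$ near $I$. This gives
$$\hat w(\zeta)=\int_I\frac{\lambda\hat f(\zeta,v)}{\lambda+L}\,dv+\int\frac{e^{-iz\cdot\zeta}}{\lambda+L}\,d\mu_0+\int\frac{i\tilde a'(v)\cdot\xi\ e^{-iz\cdot\zeta}}{(\lambda+L)^2}\,d\mu_1 .$$
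Write $(P_n-P_{n/2})w=X_n+Y_n$, where $X_n$ comes from the first term and $Y_n$ from the other two. By (8), Cauchy–Schwarz, Plancherel and $|f|\le1$,
$$\|X_n\|_2\le Cn^{-\sigma/2}\mathcal E^{1/2}.$$

For fixed $v$ and $\rho\ge0$, the function $e^{-\rho L(\cdot,v)}$ is the Fourier transform of a probability measure. Hence $(\lambda+L)^{-1}=\int_0^\infty e^{-\rho(\lambda+L)}d\rho$ is the Fourier transform of a positive measure of mass $1/\lambda$. The kernel of $P_n-P_{n/2}$ has $L^1$ norm at most $C$, and its gradient has $L^1$ norm at most $Cn$. It follows that
$$\|Y_n\|_1\le C\big(\lambda^{-1}\|\mu_0\|+n\lambda^{-2}\|\mu_1\|\big)\le Cn^{-1/2}\mathcal E .$$
Summing over dyadic $n>N$ gives $w-P_Nw=X+Y$, with $\|X\|_2^2+\|Y\|_1\le CN^{-\sigma}\mathcal E$. Chebyshev's inequality proves (7).

**Step 3: smallness in measure.** Take $\varphi=1$ on $B_{1/4}$ with support in $B_{1/3}$, and $\phi=1$ for $|v|\ge2\eta$. Then $\mathcal E\le C$ and $|w-\varphi u|\le2\eta$. Consequently
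$$\|P_Nw\|_\infty\le2C_0\eta+\|P_N(\varphi u)\|_\infty\le2C_0\eta+C_N\varepsilon .$$
Suppose $C_N\varepsilon\le\delta/8$. On $B_{1/4}\cap\{u>\delta/2\}$ we then have
$$|w-P_Nw|>\tfrac\delta2-2(C_0+1)\eta-\tfrac\delta8=\tfrac\delta4 .$$
By (7),
$$E_0:=|B_{1/4}\cap\{u>\delta/2\}|\le CN^{-\sigma}.$$
So $E_0$ is as small as we wish, if we choose first $N$ large and then $\varepsilon$ small.

**Step 4: De Giorgi iteration.** For $i\ge0$ let
$$v_i=\delta(1-2^{-i-1}),\qquad\rho_i=\tfrac18(1+2^{-i}),\qquad E_i=|B_{\rho_i}\cap\{u>v_i\}| .$$
We may assume that all $E_i$ are positive. Choose the cutoffs as follows:

* $\varphi=1$ on $B_{\rho_{i+1}}$, with support in $B_{(\rho_i+\rho_{i+1})/2}$, first derivatives at most $C2^i$ and second derivatives at most $C4^i$;
* $\phi=0$ for $v\le v_i$, $\phi=1$ for $v\ge(v_i+v_{i+1})/2$, and $|\phi'|\le C2^i$.

By (5), $\mathcal E\le C8^iE_i$. Also $\|w\|_1\le E_i$, so $\|P_Nw\|_\infty\le C_1N^{d+1}E_i$. On $B_{\rho_{i+1}}\cap\{u>v_{i+1}\}$ we have $w\ge\delta2^{-i-3}=:3\kappa_i$.

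If $C_1E_i\le\kappa_i$, let $N$ be the largest dyadic number with $C_1N^{d+1}E_i\le\kappa_i$. Then (7) gives
$$E_{i+1}\le C\kappa_i^{-2}N^{-\sigma}8^iE_i\le C_2^{\,i+1}E_i^{1+\sigma/(d+1)} .$$
If $C_1E_i>\kappa_i$, the same final bound follows from $E_{i+1}\le E_i$, after enlarging $C_2$.

This recursion forces $E_i\to0$ once $E_0$ is below a threshold depending only on $C_2,\sigma,d$. Step 3 guarantees this. Thus $u\le\delta$ on $B_{1/8}$. The same argument applies to $-u$. ∎

For power fluxes, (F1) holds globally and $k^{-p_j}a_j(kv)=a_j(v)$. The constants in Lemma 7 and Proposition 8, and hence in the next two lemmas, are then independent of $k_0$.

## 4. Nonnegative data

We assume $u_0\not\equiv0$, the other case being trivial.

**Lemma 9.** *Let $0\le u_0\le k_0$ and $U(t/2)\le k\le k_0$. Suppose $\int_0^{t/2}U^{p_j}\le D\ell_j(k,t)$ for $j\le r$. For each $\delta\in(0,1)$ there is $\varepsilon_1=\varepsilon_1(d,F,k_0,D,\delta)>0$ such that $M(k,t)\le\varepsilon_1k$ implies $U(t)\le\delta k$.*

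*Proof.* We have $\int_{t/2}^{2t}U^{p_j}\le2tk^{p_j}\le2\ell_j(k,t)$, so Lemma 7 applies for all $s\le2t$. With (3) it gives
$$[\tilde u]\le\int_{B_{1/2}}\tilde u\le CM(k,t)/k$$
for every $x_0$. Apply Proposition 8. ∎

**Lemma 10 (barrier).** *Let $D\ge2$ and $0\le u_0\le k_0/D$. Let $g:(0,\infty)\to(0,\infty)$ be nonincreasing, with $g\ge\|u_0\|_\infty$ near $t=0$. Suppose that for all $t>0$ and $j\le r$,*
$$g(t/2)\le Dg(t),\qquad\int_0^t\min\{g,U\}^{p_j}\le D\,\ell_j(g(t),t),\qquad M(g(t),t)\le\varepsilon_1g(t),$$
*where $\varepsilon_1=\varepsilon_1(d,F,k_0,D,1/D)$. Then $U\le g$.*

*Proof.* The conclusion holds near $t=0$. It therefore suffices to show that $U\le g$ on $(0,t/2]$ implies $U(t)\le g(t)$.

Suppose instead that $g(t)<U(t)$, and put $k=Dg(t)$. Then $U(t/2)\le k\le DU(t)\le k_0$. Moreover $\int_0^{t/2}U^{p_j}\le D\ell_j(k,t)$, and $M(k,t)\le M(g(t),t)\le\varepsilon_1k$. Lemma 9 gives $U(t)\le k/D=g(t)$, a contradiction. ∎

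### Proof of Theorem 1

We repeatedly use the equivalence $M(k,t)\le k\iff H(t)\le k$. It shows that $H$ is nonincreasing.

**Two bounds that hold for every datum.** We claim that for some $D=D(d,p_1,\dots,p_r)$,
$$H(t/2)\le DH(t),\qquad\int_0^tH^{p_j}\le D\,\ell_j(H(t),t)\quad(j\le r).\tag{9}$$
Since $\ell(k,t/2)\ge\ell(k,t)/2$, inequality (2) gives
$$M(2^dH(t),t/2)\le M(H(t),t/2)\le2^dH(t).$$
This proves the first bound.

For the second, fix $j\le r$. By (S),
$$p_j\sum_{i\ne j}\beta_i(1/p_j)=\frac{d-1}2\,p_j+\sum_{i<j}\Big(\frac{p_j}2-p_i\Big)_+<1 .$$
So there is $\sigma\in(0,1)$ such that $\gamma=(1-\sigma)/p_j$ satisfies $\sigma+\sum_{i\ne j}\beta_i(\gamma)\le\gamma$.

Put $\ell=\ell(H(t),t)$ and $s=t/\Lambda$ with $\Lambda\ge1$. Define $k$ by $k^{p_j}=\Lambda^{1-\sigma}\ell_j/t$. Since $\ell_j\ge tH(t)^{p_j}$, we have $k\ge\Lambda^\gamma H(t)$. Hence
$$\ell_j(k,s)\ge sk^{p_j}=\Lambda^{-\sigma}\ell_j,\qquad\ell_i(k,s)\ge\Lambda^{-\beta_i(\gamma)}\ell_i\quad(i\ne j).$$
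By (2), $M(k,s)\le\Lambda^\gamma H(t)\le k$. Thus $H(s)^{p_j}\le(t/s)^{1-\sigma}\ell_j/t$. Integrating over $s\in(0,t)$ proves (9).

**Upper bound.** For $K\ge2$ let $g$ be the function $H$ associated with the datum $Ku_0$, so that $g(t)=KM(g(t),t)$. It satisfies (9) with the same $D$.

As $t\to0$ we have $KM(\|u_0\|_\infty,t)\to K\|u_0\|_\infty$, so $g\ge\|u_0\|_\infty$ near $0$. With $K=\max\{2,1/\varepsilon_1\}$, Lemma 10 gives $U\le g$. Finally, $KM(KH(t),t)\le KH(t)$ shows that $g\le KH$.

**Lower bound.** By $U\le KH$ and (9), Lemma 7 applies with $k=H(t)$ and $s=t$. It gives $H(t)=M(H(t),t)\le CU(t)$.

**Failure above the threshold.** Let $F=|u|^{q-1}u\,e_1$ and $p=q-1$, with $p(d-1)>2$. For large $\Lambda$ put
$$\epsilon=\Lambda^{1-p(d-1)/2},\quad R=\sqrt\Lambda/\epsilon,\quad L=\epsilon R^2,\quad t=\Lambda R^2,\quad k=\Lambda^{-(d-1)/2}.$$
Let $u_0$ be the indicator of $[0,L]\times[0,R]^{d-1}$. We have $\sqrt t=tk^p=L$, so (3) gives $M(k,t)\ge ck$ for some $c=c(d)\in(0,1)$. Then $M(ck,t)\ge ck$, and so $H(t)\ge ck$.

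Now bound $u$ at time $R^2$ in two ways.

* Compare $u$ with the planar solution with datum $\mathbf 1_{[0,L]}(x_1)$. Its function $H$ satisfies $H(s)\le L/(sH(s)^p)$. The case $d=1$ of the theorem gives $u(R^2,x)\le C\epsilon^{1/q}$.
* Solutions independent of $x_1$ solve the heat equation in $x'=(x_2,\dots,x_d)$. Comparison gives $u(R^2,x)\le Ce^{-|x'|^2/(8R^2)}$.

The geometric mean of these bounds is $C\epsilon^{1/(2q)}e^{-|x'|^2/(16R^2)}$. Comparing once more with the heat flow in $x'$, we obtain $U(t)\le C\epsilon^{1/(2q)}k$. Thus $U(t)/H(t)\to0$ as $\Lambda\to\infty$. ∎

### Proof of Theorem 2

**Suppose $U=O(h)$.** Then $U\le C_1h$ on $[0,\infty)$ for some $C_1\ge1$. By (a) or (b),
$$\int_0^tU^{p_j}\le C\ell_j(h(t),t)\qquad(j\le r).$$
Lemma 7 gives $m\le CU$, and in particular $m=O(h)$.

Next apply Lemma 9 with $k=C_1Dh(t)$, noting that $M(k,t)\le m(t)$. It shows that $m(t_n)/h(t_n)\to0$ implies $U(t_n)/h(t_n)\to0$. So $U/h$ and $m/h$ tend to zero along exactly the same sequences.

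All three equivalences therefore follow once we prove that $m=O(h)$ implies $U=O(h)$.

**Suppose $m=O(h)$.** Then $m\le Bh$ on $(0,\infty)$ for some $B$. We first show that
$$U\le Ch_j,\qquad h_j(t):=(1+t)^{-1/(2p_j)},\qquad\text{for every } j\le r\text{ with }h=O(h_j).\tag{10}$$
These indices form a final segment of $\{1,\dots,r\}$ and include all those satisfying (b). We use downward induction on $j$, applying Lemma 10 to $g=Kh_j$.

* For $i\le j$ we have $g(s)^{p_i}\le(t/s)^{1/2}g(t)^{p_i}$ when $s\le t$. Hence $\int_0^tg^{p_i}\le2tg(t)^{p_i}$.
* For $j<i\le r$, the induction hypothesis gives $\int_0^tU^{p_i}\le C\sqrt t$.

So the first two displayed conditions of Lemma 10 hold with a constant independent of $K$. For large $K$ we have $g\ge h$ everywhere and $g\ge\|u_0\|_\infty$ near $0$. Moreover
$$M(g(t),t)\le m(t)\le CK^{-1}g(t)\le\varepsilon_1g(t).$$
Lemma 10 proves (10).

Finally take $g=Kh$. The integral condition of Lemma 10 holds uniformly in $K$: use (a) for the indices satisfying (a), and (10) for the others. Also $M(g(t),t)\le BK^{-1}g(t)$. For large $K$, Lemma 10 gives $U\le Kh$. ∎

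### Proof of Corollary 3

By Theorem 2 it suffices to check that $m\asymp h$ for the stated rate $h$. We compute $m$ with the box means in (3).

In part 2, $\|\Gamma_\ell u_0\|_\infty\asymp\prod_j\ell_j^{-\alpha_j}$ when all $\ell_j\ge1$. Since $\ell_j(t^{-\gamma},t)\asymp t^{\beta_j(\gamma)}$, we get $m\asymp t^{-\gamma}$.

In part 1, $u_0\asymp\sum_RR^{-\alpha}\mathbf 1_{[-R,R]^d}$, summed over dyadic $R\ge1$. For $\ell_1\ge\dots\ge\ell_d\ge\ell_{d+1}:=1$ it follows that
$$\|\Gamma_\ell u_0\|_\infty\asymp\sum_RR^{-\alpha}\prod_{j\le d}\min\{1,R/\ell_j\}.$$
Put $\ell_0=\infty$. On the range $\ell_{i+1}\le R\le\ell_i$ the summand equals $R^{i-\alpha}/(\ell_1\cdots\ell_i)$. It increases geometrically if $i>\alpha$, decreases geometrically if $i<\alpha$, and is constant if $i=\alpha$. Therefore
$$\|\Gamma_\ell u_0\|_\infty\asymp\prod_j\ell_j^{-\alpha_j}\times\begin{cases}\log(2\ell_\alpha/\ell_{\alpha+1}),&\alpha\in\{1,\dots,d\},\\1,&\text{otherwise.}\end{cases}$$

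Take $h=t^{-\gamma}(\log t)^\mu$ with $\mu\ge0$. Then $\ell_j(h,t)\asymp t^{\beta_j(\gamma)}(\log t)^{\mu p_j}$ if $p_j\gamma\le\frac12$, and $\ell_j(h,t)\asymp\sqrt t$ otherwise.

In the cases where $\mu=0$ is claimed, the logarithmic factor is absent or bounded, so $m\asymp t^{-\gamma}$. In the remaining cases that factor is $\asymp\log t$. With $P=\sum_{j\le\alpha,\ p_j\gamma\le1/2}p_j$ we then have $m\asymp t^{-\gamma}(\log t)^{1-\mu P}$. This is $\asymp h$ for $\mu=1/(1+P)$. ∎

## 5. Data of arbitrary sign: proof of Theorem 4

Write $p=p_1$ and $w(t)=\exp(t^{2\beta}\partial_1^2+t\Delta')u_0$. Then $m(t)=\|w(t)\|_\infty$ is nonincreasing. Note that $\frac12\le\beta<1$ and $-p\gamma\le\beta-1$.

**From the solution to the datum.** Suppose $U=O(t^{-\gamma})$. Let $t\ge1$ and $T\ge2t$. Apply $\exp\big((T^{2\beta}-t)\partial_1^2+(T-t)\Delta'\big)$ to Duhamel's formula
$$e^{t\Delta}u_0=u(t)+\int_0^t\partial_1e^{(t-s)\Delta}F_1(u(s))\,ds .$$
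Since $T^{2\beta}-t\ge T^{2\beta}/2$ and $\gamma<\beta$, we obtain
$$m(T)\le U(t)+CT^{-\beta}\int_0^tU^{1+p}\le U(t)+CT^{-\beta}t^{\beta-\gamma}.\tag{11}$$
Taking $T=2t$ gives $m=O(t^{-\gamma})$.

**From the datum to the solution.** Suppose $m=O(t^{-\gamma})$. We have
$$\partial_tw-\Delta w=\partial_1G,\qquad G=(2\beta t^{2\beta-1}-1)\,\partial_1w .$$
The semigroup property gives $\|\partial_1w(t)\|_\infty\le Ct^{-\beta}m(t/2)$. Thus $\|G(t)\|_\infty$ is integrable at $0$, and is at most $Ct^{\beta-1}m(t/2)$ for $t\ge1$. Define
$$V(t)=-\int_0^te^{(t-s)\Delta}\big(F_1(u)+G\big)(s)\,ds .$$
Duhamel's formula for $u$ and for $w$ gives $\partial_1V=u-w$. Hence $F_1(u)-F_1(w)=b\,\partial_1V$ with $b$ bounded, and
$$\partial_tV-\Delta V+b\,\partial_1V=-F_1(w)-G,\qquad V(0)=0 .$$
For $s\ge1$ we have $|F_1(w(s))|\le Cm(s)^{1+p}\le Cs^{\beta-1}m(s/2)$. The maximum principle gives, for $t\ge1$,
$$\|V(t)\|_\infty\le W(t):=C+C\int_1^ts^{\beta-1}m(s/2)\,ds\le C't^{\beta-\gamma}.$$

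Let $t\ge2$ and $k\ge t^{-\gamma}$, so that $\ell_1(k,t)\ge t^\beta$. Write $u=w+\partial_1V$ and integrate by parts in the definition of $[\tilde u]$. For every $x_0$ we get
$$[\tilde u]\le Ck^{-1}\big(m(t/2)+t^{-\beta}W(2t)\big)\le Ck^{-1}t^{-\gamma}.\tag{12}$$

We claim that $U(t)\le Kt^{-\gamma}$ for all $t>0$ if $K$ is large. This is clear for $t\le2$. Suppose it holds at $t/2$ but fails at $t>2$. Then $k=2^\gamma Kt^{-\gamma}$ satisfies
$$U(t/2)\le k\le2^\gamma U(t)\le2^\gamma\|u_0\|_\infty,$$
and (12) gives $[\tilde u]\le C/K$. For $K$ large, independently of $t$, Proposition 8 with $\delta=2^{-\gamma}$ gives $U(t)\le Kt^{-\gamma}$, a contradiction. This proves the first equivalence.

**Lower bounds.** Suppose $m\asymp t^{-\gamma}$. Then $U=O(t^{-\gamma})$, and (11) with $T=\Lambda t$ gives
$$U(t)\ge(c\Lambda^{-\gamma}-C\Lambda^{-\beta})\,t^{-\gamma}$$
for large $t$. Since $\gamma<\beta$, the bracket is positive for a fixed large $\Lambda$.

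Conversely, suppose $c_1t^{-\gamma}\le U(t)\le C_1t^{-\gamma}$ for large $t$, with $C_1\ge1$. Then $m=O(t^{-\gamma})$. Assume for contradiction that $t_n^\gamma m(t_n)\to0$ along some sequence $t_n\to\infty$.

Put $T=\Lambda t_n$ with $\Lambda\ge2$, and $k=C_1(T/2)^{-\gamma}$. Splitting the integral in $W$ at $2t_n$ gives
$$W(2T)\le Ct_n^{\beta-\gamma}+CT^\beta m(t_n).$$
So (12), at time $T$, yields
$$[\tilde u]\le C\big(\Lambda^{\gamma-\beta}+\Lambda^\gamma t_n^\gamma m(t_n)\big).$$
The right side is arbitrarily small if we choose first $\Lambda$ and then $n$ large. Proposition 8 then gives $U(T)\le\delta2^\gamma C_1T^{-\gamma}$ for any prescribed $\delta$. This contradicts $U(T)\ge c_1T^{-\gamma}$. ∎

## 6. Profiles: proof of Theorem 5

We use the following consequence of the continuous dependence estimate of Chen and Karlsen [CK]. Consider entropy solutions of
$$\partial_sz+\operatorname{div}f(z)=\sum_j\nu_j\partial_j^2z,\qquad \nu_j\ge0\text{ constant}.$$
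Suppose the data are uniformly bounded and converge in $L^1$, the derivatives $f'$ converge locally uniformly, and the $\nu_j$ converge. Then $z(1)$ converges in $L^1$ to the value at time $1$ of the entropy solution of the limit problem.

The function $u^\lambda(s,x)=\lambda^\gamma u(\lambda s,\lambda^\beta x)$ solves such an equation, with
$$f_j'(v)=\lambda^{1-\beta_j}a_j(\lambda^{-\gamma}v),\qquad\nu_j=\lambda^{1-2\beta_j}\le1 .$$
As $\lambda\to\infty$, these coefficients converge to those of
$$\partial_sZ+\sum_{p_j\gamma\le1/2}\partial_jF_j^0(Z)=\sum_{p_j\gamma\ge1/2}\partial_j^2Z,\tag{13}$$
where $(F^0_j)'(v)=c_j^\pm|v|^{p_j}$ for $\pm v>0$.

Let $T_ng=\mathbf 1_{|x|<n}\max\{-n,\min\{g,n\}\}$. Let $z^{\lambda,n}$ solve the same equation as $u^\lambda$, with datum $T_nu_0^\lambda$. By the cited result, $z^{\lambda,n}(1)\to Z_n(1)$ in $L^1$ as $\lambda\to\infty$. Here $Z_n$ is the entropy solution of (13) with datum $T_nz_0$.

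By the uniform local bound on $u_0^\lambda$ and (3), Theorem 2 applies to the data $\pm|u_0|$ with $h=(1+t)^{-\gamma}$. Comparison then gives
$$|u^\lambda(s)|,\ |z^{\lambda,n}(s)|\le C\lambda^\gamma(1+\lambda s)^{-\gamma}.\tag{14}$$
Since $p_j\gamma\ge1-\beta_j$, on this range of values and for $s\le1$ we have
$$|f_j'|\le C\lambda^{1-\beta_j}(1+\lambda s)^{-p_j\gamma}\le Cs^{\beta_j-1}\le Cs^{-1/2}.$$

Let $\omega=\omega_{(1,\dots,1)}$. Kato's inequality for $|u^\lambda-z^{\lambda,n}|$, tested against $\omega$, gives
$$\frac d{ds}\int|u^\lambda-z^{\lambda,n}|\,\omega\le Cs^{-1/2}\int|u^\lambda-z^{\lambda,n}|\,\omega\qquad(0<s\le1),$$
with $C$ independent of $\lambda$ and $n$. The hypotheses imply that $u_0^\lambda\to z_0$ in $L^1(\omega\,dx)$. By Gronwall's inequality,
$$\limsup_{\lambda\to\infty}\int|u^\lambda(1)-Z_n(1)|\,\omega\le C\int|z_0-T_nz_0|\,\omega .$$
The right side tends to $0$ as $n\to\infty$.

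Hence $u^\lambda(1)$ is Cauchy in $L^1(\omega\,dx)$. Its limit is $\lim_nZ_n(1)$, which depends only on $z_0$ and on equation (13). By (14), $u^\lambda(1)$ is uniformly bounded. So the limit is bounded and the convergence holds in every $L^s_{\rm loc}$, $s<\infty$. ∎
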